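\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf Global-in-time regular solutions with large data to the 2d and 3d thermoelasticity at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the minimal nonlinear system of thermoelasticity has a unique global regular solution for data of any size, provided the background temperature is high enough in terms of that size. This holds for every clamped planar body, for a generic clamped body in three dimensions, and on every flat three-dimensional torus. The coefficients are constant and no viscosity is added. The proof combines a Fisher information taken in the time variable, an averaging argument for acoustic waves, and a Stokes decomposition which controls the temperature up to the clamped boundary.
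\end{abstract}

\section{Introduction}
We study the minimal system of thermoelasticity in dimensions $d=2,3$. Let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary and outer normal $\nu$, and let $\mu\neq0$. The displacement $u$, with values in $\R^d$, and the temperature $\theta$ satisfy
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-\Delta u=\mu\nabla\theta,&\text{in }(0,\infty)\times\Omega,\\
\theta_t-\Delta\theta=\mu\theta\dv u_t,&\text{in }(0,\infty)\times\Omega,\\
u=0,\quad\partial_\nu\theta=0,&\text{on }(0,\infty)\times\partial\Omega,\\
u(0)=u_\ini,\quad u_t(0)=v_\ini,\quad\theta(0)=\theta_\ini.
\end{cases}
\end{equation}
We also allow $\Omega$ to be a flat torus. In that case there are no boundary conditions and $H^m_0$ means $H^m$.

The two laws of thermodynamics take the following known form, see \cite{CMT}.
\begin{prop}\label{laws}
Regular solutions of \eqref{eq} with $\theta>0$ satisfy
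\[
\ddt\io\Big(\frac12|u_t|^2+\frac12|\nabla u|^2+\theta\Big)=0,\qquad
\ddt\io\log\theta=\io|\nabla\log\theta|^2.
\]
\end{prop}
\begin{proof}
For the first identity, test the two equations with $u_t$ and $1$ and add. For the second, test the heat equation with $1/\theta$ and use $\io\dv u_t=0$.
\end{proof}

We work with the following notion of solution.
\begin{defi}\label{sol}
A pair $(u,\theta)$ is a regular solution of \eqref{eq} on $[0,T]$ if:
\begin{itemize}
\item $\partial_t^k(u,u_t,\theta)\in C([0,T];H^1_0\times L^2\times L^2)$ and $\partial_t^k\theta\in L^2(0,T;H^1)$ for $0\le k\le3$;
\item $u,u_t,\theta,\theta_t\in C([0,T];H^2)$;
\item the equations hold almost everywhere, and the boundary and initial conditions are attained.
\end{itemize}
It is global if it is a regular solution on $[0,T]$ for every $T>0$.
\end{defi}

A property holds for a \emph{generic} domain in $\R^3$ if, for every smooth bounded domain $\Omega_0$, it holds for $h(\Omega_0)$ whenever $h$ belongs to a residual subset of the space of smooth embeddings $\overline{\Omega_0}\to\R^3$ with the $C^\infty$ topology. Our main result reads as follows.

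\begin{tw}\label{main}
Let $\Omega$ be any smooth bounded domain in $\R^2$, a generic smooth bounded domain in $\R^3$, or any flat three-dimensional torus. For every $R>0$ there is $\Theta_*=\Theta_*(\Omega,\mu,R)$ such that, if $\Theta\ge\Theta_*$ and
\begin{equation}\label{data}
\theta_\ini=\Theta+\Theta^{1/2}\vt_\ini,\qquad \|(u_\ini,v_\ini,\vt_\ini)\|_{H^6_0}\le R,
\end{equation}
then \eqref{eq} has a unique global regular solution. It satisfies $\Theta/2\le\theta\le3\Theta/2$, and $\theta(t)$ converges uniformly to a constant as $t\to\infty$.
\end{tw}

In the remaining three-dimensional domains we need a condition on the acoustic part of the data. The displacement and the divergence-free part of the velocity may still be of any size.

\begin{tw}\label{second}
For every smooth bounded domain $\Omega\subset\R^3$ there is $c_0=c_0(\Omega,\mu)>0$, independent of $R$, such that the conclusion of Theorem \ref{main} holds for all data \eqref{data} with $\|\dv v_\ini\|_{L^2}^2+\|\nabla\vt_\ini\|_{L^2}^2\le c_0$.
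\end{tw}

Bies and Cie\'slak \cite{BC} proved global regularity for all data in one dimension and asked what happens to \eqref{eq} in dimensions two and three. Global weak solutions with a defect measure had been constructed in \cite{CMT}. On the torus, global regular solutions were obtained in \cite{BCFLMT} under the assumption that
\begin{equation}\label{F}
\io\Big(|\nabla v_\ini|^2+|\Delta u_\ini|^2+\frac{|\nabla\theta_\ini|^2}{\theta_\ini}\Big)
\end{equation}
is small. Bies \cite{B} extended this to convex domains with slip-type conditions, and pointed out that boundary integrals obstruct the method for a clamped body. Large data have been treated after adding the term $-\Delta u_{tt}$ \cite{MG} or viscosity \cite{W}. For the classical small-data theory see \cite{Sl,JR}, and for singularities caused by a nonlinear elastic stress see \cite{DH}.

The scaling in \eqref{data} is the one for which all three terms of \eqref{F} are of order $R^2$ as $\Theta\to\infty$. They can therefore be arbitrarily large, and the nonlinear term does not become small. We know of no earlier published result giving global regular solutions of \eqref{eq} in three dimensions for such data. We stress that the question of \cite{BC} is answered here only at high temperature. For $\Theta<\Theta_*$ we prove nothing.

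The proof has three ingredients. First, we replace the Fisher information $\int|\nabla\theta|^2/\theta$ of \cite{BC} by $\int\theta_t^2/\theta$, which is compatible with the Dirichlet condition. Time-differentiated energies are classical in thermoelasticity \cite{Sl,JR}, and scaled time derivatives are a standard tool in low Mach number limits, see e.g.\ \cite{MRS}. Second, we average the cubic term of the resulting identity over the fast acoustic oscillations. This idea is due to Schochet \cite{Sch}. Its use for global regularity follows Babin, Mahalov and Nicolaenko \cite{BMN} for rotating fluids, and Masmoudi \cite{Mas} and Danchin \cite{Dan} for periodic viscous compressible flows. Third, we recover spatial regularity. Here the situation differs from that of viscous fluids: the velocity has no dissipation of its own, and our energies bound $\nabla u_t$ only by $C\Theta^{1/2}$. We derive a scalar parabolic equation for the temperature by means of the Stokes system, a reduction similar to the one used in poroelasticity \cite{Sho}.

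Section \ref{sec2} describes the scaling and isolates the property of $\Omega$ that we need. The a priori estimates are in Section \ref{sec3}, existence in Section \ref{sec4} and uniqueness in Section \ref{sec5}. Generic domains are treated in Section \ref{sec6}.

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $L^2_0$ for the functions of zero mean. We close the introduction with the classical result on the Stokes system that will be used, see \cite[Chapter IV]{BF}.

\begin{lem}\label{stokes}
For $f\in L^2$ and $g\in L^2_0$ there is a unique $(U,\pi)\in H^1_0\times L^2_0$ with $-\Delta U+\nabla\pi=f$ and $\dv U=g$. Write $\pi=\Pi f+Kg$. Then $\Pi\colon L^2\to H^1$ is bounded, and $K$ is bounded on $L^2_0$ and on $H^1\cap L^2_0$. On a torus the same holds with $f$ and $U$ of zero mean.
\end{lem}

If $U,\tilde U$ correspond to $f=0$ and to $g,\tilde g$, then $\langle Kg,\tilde g\rangle=\langle\nabla U,\nabla\tilde U\rangle$. Hence $K$ is symmetric and $K\ge1/d$.

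\section{The high-temperature regime}\label{sec2}
Replacing $(u,\theta)$ by $(\mu u,\mu^2\theta)$, we may take $\mu=1$. On a torus the mean of $u$ is affine in time and we subtract it. Put
\[
\e=\Theta^{-1/2},\qquad\theta=\Theta\eta,\qquad\eta=1+\e\vt,\qquad v=u_t,\qquad w=\dv v.
\]
Then \eqref{eq} becomes
\begin{equation}\label{scaled}
v_t-\Delta u=\e^{-1}\nabla\vt,\qquad\vt_t-\Delta\vt=\e^{-1}w+\vt w.
\end{equation}
Sound travels with speed about $1/\e$ and shear waves with speed $1$. The Mach number is of order $\e R$. The ratio of the nonlinearity $\vt w$ to heat conduction is of order $R$, whatever $\e$ is.

Let $\partial=\e\partial_t$. For $f=u,v,w,\vt$ we write $f_k=\partial^kf$, so that $u_{k+1}=\e v_k$. Differentiating \eqref{scaled} gives, for $0\le k\le3$,
\begin{align}
v_{k+1}-\e\Delta u_k&=\nabla\vt_k,\label{M}\\
\vt_{k+1}-\e\Delta\vt_k&=\eta w_k+\e\sum_{j=1}^k\binom kj\vt_jw_{k-j}.\label{H}
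\end{align}
Here $\Delta\vt_k$ is the weak Neumann Laplacian, and $w_3\in(H^1)^*$ acts by $\varphi\mapsto-\langle v_3,\nabla\varphi\rangle$. At $t=0$ these relations and \eqref{data} yield, for $\e\le1$,
\begin{equation}\label{init}
\|(u_k,v_k,\vt_k)(0)\|_{H_0^{6-2k}}\le C_R\quad(0\le k\le3),\qquad\|u_3(0)\|_{H^2_0}\le C_R.
\end{equation}

Let $(e_n)_{n\ge1}$ be a real orthonormal basis of $L^2_0$ consisting of Neumann eigenfunctions, $-\Delta e_n=\omega_n^2e_n$, with $0<\omega_1\le\omega_2\le\dots$. For a finitely supported complex sequence $z$ put $\omega z=(\omega_nz_n)$ and $S_\sigma z=(e^{i\omega_n\sigma}z_n)$, and let $|z|$ be the $\ell^2$ norm. Define
\[
\mathcal C(z)=\io\Big(\sum_n(\re z_n)e_n\Big)^3,\qquad
\mathcal R(z)=\lim_{L\to\infty}\frac1L\int_0^L\mathcal C(S_\sigma z)\,d\sigma.
\]
Thus $\mathcal R$ consists of those monomials of $\mathcal C$, in the variables $z,\bar z$, which correspond to resonances $\omega_i+\omega_j=\omega_k$.

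\begin{defi}
We call $\Omega$ \emph{admissible} if there is a constant $C$ such that $|\mathcal R(z)|\le C|z|^2|\omega z|$ for all finitely supported $z$.
\end{defi}

\begin{prop}\label{adm}
All domains listed in Theorem \ref{main} are admissible.
\end{prop}
\begin{proof}
If $d=2$, then $\|f\|_3^3\le C\|f\|^2\|\nabla f\|$ for $f$ of zero mean. Hence $|\mathcal C(S_\sigma z)|\le C|z|^2|\omega z|$ for every $\sigma$.

On a torus we use, as in \cite{Mas,Dan}, that resonant waves are parallel. Write $\sum z_ne_n=\sum_{\xi\ne0}a_\xi e^{i\xi\cdot x}$, with $\xi$ in the dual lattice. Then
\[
\mathcal R(z)=\frac34|\Omega|\re\sum_{|\xi|+|\xi'|=|\xi+\xi'|}a_\xi a_{\xi'}\overline{a_{\xi+\xi'}}.
\]
In this sum $\xi$ and $\xi'$ are positive multiples of the same primitive vector $\zeta$. The terms belonging to $\zeta$ are bounded by
\[
\Big(\sum_{n\ge1}|a_{n\zeta}|\Big)\sum_{n\ge1}|a_{n\zeta}|^2\le C|\omega z|\sum_{n\ge1}|a_{n\zeta}|^2,
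\]
and it remains to sum over $\zeta$.

A generic domain in $\R^3$ has no resonances by Theorem \ref{generic} below, so $\mathcal R=0$.
\end{proof}

\section{A priori estimates}\label{sec3}
We introduce the energies
\[
E_0=\|v\|^2+\|\nabla u\|^2+\frac2{\e^2}\io(\eta-1-\log\eta),\qquad
E_k=\|v_k\|^2+\|\nabla u_k\|^2+\io\frac{\vt_k^2}{\eta}\quad(k=1,2,3).
\]
In the original variables, $E_1=\Theta^{-1}\io(|u_{tt}|^2+|\nabla u_t|^2+\theta_t^2/\theta)$. We also put
\[
\D=\sum_{k=0}^3\|\nabla\vt_k\|^2,\qquad\|f\|_X=\|f\|_\infty+\|\nabla f\|_3,\qquad\delta=\e\big(\|\vt\|_X+\|\vt_1\|_X\big).
\]
The space $X$ is an algebra, and $\|mf\|_{H^1}\le C\|m\|_X\|f\|_{H^1}$.

In this section $(u,\theta)$ is a regular solution on $[0,T]$ with data \eqref{data}, and we assume that for some $N\ge1$
\begin{equation}\label{boot}
\sum_{k=0}^3E_k(t)+\int_0^t\D\le N,\qquad\delta(t)\le\e^{1/10}\qquad(0\le t\le T).
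\end{equation}
The aim is to improve both bounds. Constants $C$ depend only on $\Omega$, and constants $C_R$ only on $\Omega$ and $R$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $\Omega$, $R$ and $N$. We take $\e$ small in terms of $\Omega,R,N$, and $o(1)$ denotes a quantity tending to zero with $\e$ when these three are fixed. Nothing depends on $T$. In particular $\frac12\le\eta\le\frac32$, and so $\|\vt_k\|^2\le CE_k$ for $0\le k\le3$.

Proposition \ref{laws} gives $E_0'+2\io|\nabla\vt|^2/\eta^2=0$. Therefore
\begin{equation}\label{E0}
E_0(t)+\int_0^t\|\nabla\vt\|^2\le C_R.
\end{equation}
Integrating \eqref{H} with $k=0$ gives $\io\vt_1=-\e\langle\nabla\vt,v\rangle$. Applying $\partial^{k-1}$ and the Poincar\'e inequality, we get
\begin{equation}\label{mean}
\Big|\io\vt_k\Big|\lesssim\e\D^{1/2},\qquad\|\vt_k\|_{H^1}^2\le C\|\nabla\vt_k\|^2+O(\e^2\D)\qquad(k=1,2,3).
\end{equation}

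\subsection{The energy identities}
\begin{lem}\label{energy}
For $k=1,2,3$ we have $E_k'+2\|\nabla\vt_k\|^2=Q_k+O(\delta\D)$, where
\[
Q_1=\io\vt_1^3,\qquad Q_2=5\io\vt_1\vt_2^2,\qquad Q_3=7\io\vt_1\vt_3^2+6\io\vt_2^2\vt_3.
\]
\end{lem}
\begin{proof}
We test \eqref{M} with $2v_k/\e$ and \eqref{H} with $2\vt_k/(\e\eta)$. For $k=3$ this means using the energy identities for weak solutions of the wave and heat equations. They apply because $\nabla\vt_3\in L^2(0,T;L^2)$ and $\eta^{-1/2}\in C^1([0,T];X)$. The terms of size $1/\e$ cancel, and since $\eta_t=\vt_1$ we obtain
\begin{equation}\label{id}
E_k'+2\io\frac{|\nabla\vt_k|^2}\eta=-\io\frac{\vt_1\vt_k^2}{\eta^2}+2\e\io\frac{\vt_k\nabla\vt_k\cdot\nabla\vt}{\eta^2}
+2\sum_{j=1}^k\binom kj\io\frac{\vt_k\vt_jw_{k-j}}\eta.
\end{equation}
The second term on the right is bounded by $C\e\|\nabla\vt\|_3\|\vt_k\|_6\|\nabla\vt_k\|\lesssim\delta\D$.

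Next we replace $w_l$ by $\vt_{l+1}$ for $l=0,1,2$. By \eqref{H} the difference is
\[
\rho_l:=w_l-\vt_{l+1}=-\frac\e\eta\Big(\vt\vt_{l+1}+\Delta\vt_l+\sum_{j=1}^l\binom lj\vt_jw_{l-j}\Big).
\]
Let $|h|_*=\sup\{|\io hfg|:\|f\|_{H^1},\|g\|_{H^1}\le1\}$. Then
\[
|h|_*\le C\|h\|,\qquad|mh|_*\le C\|m\|_X|h|_*,\qquad|\Delta\varphi|_*\le C\|\nabla\varphi\|_3\quad\text{if }\partial_\nu\varphi=0.
\]
These inequalities give successively $|\rho_0|_*\lesssim\delta$, $|w|_*\lesssim1$, $|\rho_1|_*\lesssim\delta$ and $|w_1|_*\lesssim1$. So $\rho_0$ and $\rho_1$ contribute $O(\delta\D)$ to \eqref{id}.

The function $\rho_2$ occurs only for $k=3$, $j=1$. With $m=\e\vt_1/\eta^2$ we have $\|m\|_X\lesssim\delta$, and
\[
-\io\frac{\vt_3\vt_1\rho_2}\eta=\io\frac{\e\vt}{\eta^2}\vt_1\vt_3^2-\io\nabla(m\vt_3)\cdot\nabla\vt_2+\io m\vt_3(2\vt_1w_1+\vt_2w)=O(\delta\D).
\]
Finally, $\io|\vt_i\vt_j\vt_l|\lesssim\D$ for $i,j,l\in\{1,2,3\}$. Hence replacing $\eta$ by $1$ in the cubic terms and in the dissipation costs $O(\delta\D)$ as well. Collecting the cubic terms gives $Q_k$.
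\end{proof}

\subsection{Spatial regularity of the temperature}
The energies give only $\|w\|\lesssim1/\e$, which is too weak to control $\delta$. The next proposition supplies the missing gain.

\begin{prop}\label{space}
For $j=0,1$ we have
\[
\|\Delta\vt_j\|\lesssim\e^{-3/2},\qquad\|\nabla\vt_j\|\lesssim\e^{-1/4},\qquad\|w_j\|\lesssim\e^{-1/2}.
\]
Consequently $\delta\lesssim\e^{1/8}$.
\end{prop}
\begin{proof}
\emph{Step 1: rough bounds.} For $k\le2$ we have $\ddt\|\nabla\vt_k\|^2\le\D/\e$. Together with \eqref{init}, \eqref{M} and elliptic regularity this gives
\begin{equation}\label{rough}
\|\vt_k\|_{H^1}\lesssim\e^{-1/2},\qquad\|u_k\|_{H^2}\lesssim\e^{-3/2}\qquad(k\le2).
\end{equation}
In particular $\|w_j\|_{H^1}\lesssim\e^{-5/2}$ for $j=0,1$. Let $Z=\sup_{[0,T]}\e(\|\Delta\vt\|+\|\Delta\vt_1\|)$, which is finite. By \eqref{H},
\begin{equation}\label{wZ}
\|w\|+\|w_1\|\lesssim1+Z.
\end{equation}
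The function
\[
g_j:=w_j+\e\Delta\vt_j=\vt_{j+1}-\e\vt w_j-j\e\vt_1w\qquad(j=0,1)
\]
has zero mean and satisfies
\begin{equation}\label{g}
\|g_j\|\lesssim1+\e^{1/10}Z,\qquad\|g_j\|_{H^1}\lesssim\e^{-5/2}.
\end{equation}

\emph{Step 2: a scalar equation.} Fix $j\in\{0,1\}$ and let $f$ be $\vt_j$ minus its mean. Equation \eqref{M} is a Stokes system with velocity $\e u_j$, pressure $-f$ and force $-v_{j+1}$. By Lemma \ref{stokes},
\begin{equation}\label{dec}
f=\pi-\e K\dv u_j,\qquad\pi:=\Pi v_{j+1},\qquad\|\pi\|_{H^1}+\|\partial\pi\|_{H^1}\lesssim1.
\end{equation}
The last bound uses $j+2\le3$. We apply $\partial$ to \eqref{dec} and insert $\partial\dv u_j=\e w_j=\e(g_j-\e\Delta f)$. This gives
\begin{equation}\label{par}
\partial f+Af=\partial\pi-\e^2Kg_j,\qquad A:=-\e^3K\Delta,
\end{equation}
where $\Delta$ is the Neumann Laplacian. Equip $L^2_0$ with the equivalent scalar product $\langle K^{-1}\cdot,\cdot\rangle$. Then $A$ is the self-adjoint operator of the form $\e^3\|\nabla\cdot\|^2$ on $H^1\cap L^2_0$. Hence
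\[
A\ge c\e^3,\qquad\|A^{1/2}h\|\le C\e^{3/2}\|\nabla h\|,\qquad\|A^\alpha e^{-sA}\|\le Cs^{-\alpha}e^{-c\e^3s/2}\quad\big(\alpha=\tfrac12,1,\tfrac32\big).
\]

\emph{Step 3: the Duhamel formula.} In the fast time $\sigma=t/\e$, equation \eqref{par} gives
\[
Af(\sigma)=Ae^{-\sigma A}f(0)+\int_0^\sigma Ae^{-sA}(\partial\pi)(\sigma-s)\,ds-\e^2\int_0^\sigma Ae^{-sA}Kg_j(\sigma-s)\,ds.
\]
The first term is $O(\e^3)$ by \eqref{init}. In the second, the part $s\le1$ is $O(\e^{3/2})$, because $\|A^{1/2}\partial\pi\|\lesssim\e^{3/2}$. If $\sigma>1$, an integration by parts turns the remaining part into
\[
Ae^{-A}\pi(\sigma-1)-Ae^{-\sigma A}\pi(0)-\int_1^\sigma A^{3/2}e^{-sA}A^{1/2}\pi(\sigma-s)\,ds,
\]
which is also $O(\e^{3/2})$.

We split the last integral at $s=\e^2$. By \eqref{g} we have $\|A^{1/2}Kg_j\|\lesssim1/\e$, so the part $s\le\e^2$ is $O(1)$. For the rest we use $\int_{\e^2}^\infty\|Ae^{-sA}\|\,ds\le C|\log\e|$ and the $L^2$ bound in \eqref{g}. Since $\e^3\|\Delta f\|\le C\|Af\|$, we arrive at
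\[
\e^2Z\lesssim\e^{3/2}+\e^2|\log\e|\,(1+\e^{1/10}Z).
\]
For small $\e$ this gives $Z\lesssim\e^{-1/2}$. In view of \eqref{wZ}, the bounds for $\Delta\vt_j$ and $w_j$ follow.

\emph{Step 4.} Testing \eqref{dec} with $-\Delta f$ yields
\[
\|\nabla f\|^2=\langle\nabla f,\nabla\pi\rangle+\e\langle\Delta f,K\dv u_j\rangle\lesssim\|\nabla f\|+Z,
\]
so $\|\nabla f\|\lesssim\e^{-1/4}$. By the Agmon and Gagliardo--Nirenberg inequalities,
\[
\|\vt_j\|_X\le C\|\vt_j\|_{H^1}^{1/2}\|\vt_j\|_{H^2}^{1/2}\lesssim\e^{-1/8}\e^{-3/4}=\e^{-7/8}.\qedhere
\]
\end{proof}

\subsection{Averaging of the cubic term}
Let $P$ be the orthogonal projection onto the span of those $e_n$ for which $\omega_n\le N^3$. For these finitely many $n$ put
\[
z_n=\langle\vt_1,e_n\rangle+i\omega_n\langle\vt,e_n\rangle,
\]
and put $z_n=0$ otherwise. Then $\io(P\vt_1)^3=\mathcal C(z)$, and
\begin{equation}\label{equi}
2\|\nabla P\vt\|^2=|z|^2-\re\sum z_n^2,\qquad2\|\nabla P\vt_1\|^2=|\omega z|^2+\re\sum\omega_n^2z_n^2.
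\end{equation}

\begin{lem}\label{avg}
We have $|z|^2\le2(E_1+1)$. Moreover, let $\Phi$ be a fixed $C^1$ function of $z$, positively homogeneous of degree $3$ or $4$, such that $\Phi(S_\sigma z)=e^{i\kappa\sigma}\Phi(z)$ with some $\kappa\ne0$. Then $\int_0^t\Phi(z)=o(1)$, uniformly in $t\le T$.
\end{lem}
\begin{proof}
Let $b_n=\e\langle\Delta u,\nabla e_n\rangle$. By the Green formula, the trace inequality and \eqref{rough},
\[
|b_n|\lesssim\e\big(\|\nabla u\|+\|\nabla u\|_{L^2(\partial\Omega)}\big)\lesssim\e\|u\|_{H^1}^{1/2}\|u\|_{H^2}^{1/2}\lesssim\e^{1/4}.
\]
Testing \eqref{M} for $k=0$ with $\nabla e_n$ gives
\begin{equation}\label{mode}
-\langle w_1,e_n\rangle=\langle v_1,\nabla e_n\rangle=\omega_n^2\langle\vt,e_n\rangle+b_n.
\end{equation}
The fields $\nabla e_n/\omega_n$ are orthonormal, so $\|\nabla P\vt\|\le\|v_1\|+o(1)$. Since $|z|^2=\|P\vt_1\|^2+\|\nabla P\vt\|^2$, the first claim follows. The same formula shows that $|z|^2\le C\D$.

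Now we test \eqref{H} for $k=1$ with $e_n$. By Proposition \ref{space},
\[
\langle\vt_2,e_n\rangle-\langle w_1,e_n\rangle=-\e\omega_n^2\langle\vt_1,e_n\rangle+\e\langle\vt w_1+\vt_1w,e_n\rangle=O(\e^{1/2}).
\]
Together with \eqref{mode} this says that $\partial z=i\omega z+O(\e^{1/4})$. The vector $z$ is bounded, so $|\nabla\Phi(z)|\lesssim|z|^2$. Hence
\[
\e\ddt\Phi(z)=i\kappa\Phi(z)+O(\e^{1/4}\D).
\]
We integrate in time and use \eqref{boot}.
\end{proof}

The error in the last formula carries the integrable factor $\D$. This is why the averaging holds on an arbitrarily long time interval, although no decay of the shear waves is used.

\begin{prop}\label{E1}
If $\Omega$ is admissible, or if the assumption of Theorem \ref{second} holds, then
\[
E_1(t)+\int_0^t\|\nabla\vt_1\|^2\le C_R.
\]
\end{prop}
\begin{proof}
We use the inequality $\|f\|_3^2\le C\|f\|\|f\|_{H^1}$. It gives
\[
\|\vt_1-P\vt_1\|_3\le CN^{-3/2}\|\nabla\vt_1\|+C\Big|\io\vt_1\Big|,\qquad
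|Q_1-\mathcal C(z)|\le C\|\vt_1-P\vt_1\|_3\|\vt_1\|\|\vt_1\|_{H^1}.
\]
By \eqref{boot} and \eqref{mean}, $\int_0^t|Q_1-\mathcal C(z)|\le C+o(1)$, with $C$ independent of $N$.

Let $\Omega$ be admissible. We write $f\simeq g$ if $\int_0^t(f-g)=o(1)$ uniformly in $t$. The difference $\mathcal C-\mathcal R$ is a finite sum of monomials covered by Lemma \ref{avg}. Thus
\[
\mathcal C(z)\simeq\mathcal R(z)\le C|z|^2|\omega z|.
\]
Lemma \ref{avg} also applies to $z_n^2|z|^2/|\omega z|$, extended by zero at the origin, and to $z_n^2|z|^2$. By \eqref{equi} and $\|\nabla P\vt_1\|\le|\omega z|$ we get
\begin{align*}
|z|^2|\omega z|&\simeq2|z|^2\frac{\|\nabla P\vt_1\|^2}{|\omega z|}\le2|z|^2\|\nabla\vt_1\|,\\
|z|^4&\simeq2|z|^2\|\nabla P\vt\|^2\le4(E_1+1)\|\nabla\vt\|^2.
\end{align*}
The Young inequality now gives
\[
\int_0^tQ_1\le C+o(1)+\int_0^t\|\nabla\vt_1\|^2+C\int_0^t(E_1+1)\|\nabla\vt\|^2.
\]
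We insert this in Lemma \ref{energy} and note that the error $O(\delta\D)$ has time integral $o(1)$. The claim follows from the Gronwall inequality and \eqref{E0}.

In an arbitrary domain we have $|Q_1|\le C_0E_1^{1/2}\|\nabla\vt_1\|^2+O(\e^2\D)$, with $C_0=C_0(\Omega)$. Moreover,
\[
E_1(0)=\|\nabla\vt_\ini\|^2+\|\dv v_\ini\|^2+o(1).
\]
Choose $c_0=1/(2C_0^2)$. As long as $E_1\le2c_0$, Lemma \ref{energy} gives $E_1(t)+\int_0^t\|\nabla\vt_1\|^2\le c_0+o(1)$. By continuity this holds on all of $[0,T]$.
\end{proof}

We can now close the estimates.
\begin{tw}\label{apriori}
Under the assumptions of Proposition \ref{E1} there is $N_0=N_0(\Omega,R)$ with the following property. For every $N\ge1$ and all $\e\le\e_0(\Omega,R,N)$, the bounds \eqref{boot} imply
\[
\sum_{k=0}^3E_k(t)+\int_0^t\D\le N_0,\qquad\delta(t)\le\frac12\e^{1/10}\qquad(0\le t\le T).
\]
\end{tw}
\begin{proof}
The second bound follows from Proposition \ref{space}. We estimate $Q_2$ and $Q_3$ by the H\"older inequality with exponents $2,3,6$. Using \eqref{mean} and the Young inequality, we obtain from Lemma \ref{energy}
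\begin{align*}
E_2'+\|\nabla\vt_2\|^2&\le C\|\nabla\vt_1\|^2E_2+O(\e^{1/10}\D),\\
E_3'+\|\nabla\vt_3\|^2&\le C\|\nabla\vt_1\|^2E_3+C\|\nabla\vt_2\|^2E_2+O(\e^{1/10}\D).
\end{align*}
For small $\e$ the time integrals of the errors are at most $1$. Starting from \eqref{init}, \eqref{E0} and Proposition \ref{E1}, we apply the Gronwall inequality first to $E_2$ and then to $E_3$. The resulting bound depends only on $\Omega$ and $R$.
\end{proof}

\section{Existence of solutions}\label{sec4}
\subsection{Local problem}
Here $\e$ is fixed and constants may depend on it. Let $U=(u,v,\vt)$ and $\mathcal H=H^1_0\times L^2\times L^2$. We write \eqref{scaled} as
\begin{equation}\label{lin}
U_t=\mathbb AU+(0,0,F),\qquad\mathbb AU=\big(v,\ \Delta u+\e^{-1}\nabla\vt,\ \Delta\vt+\e^{-1}\dv v\big),
\end{equation}
with $F=\vt w$.

We call initial data $U^0$ \emph{compatible} if there are $U^k=(u^k,v^k,\vt^k)\in\mathcal H$, $0\le k\le3$, such that in the weak sense
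\[
U^{k+1}=\mathbb AU^k+(0,0,F^k),\qquad F^k=\sum_{j=0}^k\binom kj\vt^j\dv v^{k-j}\qquad(k\le2),
\]
and such that
\[
\mathcal M=\sum_{k=0}^3\|U^k\|_{\mathcal H}+\|v^0\|_{H^2}+\|\vt^0\|_{H^2}+\|\vt^1\|_{H^2}+\|\vt^2\|_{H^1}<\infty.
\]
The superscripts are indices. The data \eqref{data} are compatible by \eqref{init}, and so is the value of a regular solution at any time.

\begin{prop}\label{local}
For compatible data there is a regular solution on $[0,T]$, where $T>0$ depends only on $\Omega$, $\e$ and an upper bound for $\mathcal M$.
\end{prop}
\begin{proof}
Let $T\le1$. For a given $F\in L^2(0,T;(H^1)^*)$, the Galerkin method gives a unique weak solution of the linear problem \eqref{lin}. The coupling terms cancel in the energy identity, so
\[
\|U\|_{C([0,T];\mathcal H)}+\|\vt\|_{L^2(0,T;H^1)}\le C\big(\|U^0\|_{\mathcal H}+\|F\|_{L^2(0,T;(H^1)^*)}\big).
\]
Let $\mathcal Y_T$ be the set of all $F\in H^3(0,T;(H^1)^*)\cap C([0,T];L^2)$ with $\partial_t^kF(0)=F^k$ for $k\le2$ and
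\[
[F-F^0]\le1,\qquad\text{where }[G]:=\|\partial_t^3G\|_{L^2(0,T;(H^1)^*)}+\|G\|_{C([0,T];L^2)}.
\]
It is complete for the metric $[F-\tilde F]$. Since $\|F^k\|\le C\mathcal M^2$, it contains $F^0+tF^1+t^2F^2/2$ if $T$ is small.

Let $F\in\mathcal Y_T$ and let $U$ solve \eqref{lin}. By compatibility, $\partial_t^kU$ is the solution with data $U^k$ and source $\partial_t^kF$, for $k\le3$. This bounds $\partial_t^kU$ in $C([0,T];\mathcal H)$ and $\partial_t^k\vt$ in $L^2(0,T;H^1)$. Integration in time then bounds $\vt_t$ and $\vt_{tt}$ in $C([0,T];H^1)$, and elliptic regularity bounds $u,v,\vt$ in $C([0,T];H^2)$. The sum $B(U)$ of all these norms is at most $C(\mathcal M)$. In the same way, $B(U-\tilde U)\le C[F-\tilde F]$.

The products $\vt_{ttt}w$, $\vt_{tt}w_t$ and $\vt_tw_{tt}$ lie in $L^2\cdot L^3\subset(H^1)^*$. The product $\vt w_{ttt}$ acts by $\varphi\mapsto-\langle v_{ttt},\nabla(\vt\varphi)\rangle$. Moreover $\vt_tw$ and $\vt w_t$ lie in $L^2$. Thus, at every time,
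\[
\|\partial_t^3(\vt w)\|_{(H^1)^*}+\|\partial_t(\vt w)\|\le CB(U)^2,
\]
and therefore
\begin{equation}\label{contr}
[\vt w-F^0]\le CT^{1/2}B(U)^2.
\end{equation}
By bilinearity, $[\vt w-\tilde\vt\tilde w]\le C(\mathcal M)T^{1/2}[F-\tilde F]$. Hence $F\mapsto\vt w$ is a contraction of $\mathcal Y_T$ for small $T$. At its fixed point $F_t\in C([0,T];L^2)$, which gives $\vt_t\in C([0,T];H^2)$.
\end{proof}

\subsection{Global continuation}
Assume the hypotheses of Theorem \ref{main} or of Theorem \ref{second}. By Proposition \ref{adm}, Theorem \ref{apriori} applies. Using \eqref{init}, we enlarge $N_0$ so that $\sum E_k(0)\le N_0$, and we put $N=N_0+1$. Then we take $\e\le\e_0(\Omega,R,N)$ so small that also $\delta(0)\le C_R\e\le\frac12\e^{1/10}$. This choice defines $\Theta_*$.

Let $[0,T_*)$ be a maximal interval of existence. The inequalities \eqref{boot} are strict at $t=0$, and their left-hand sides are continuous. By Theorem \ref{apriori} neither can become an equality, so they hold on $[0,T_*)$. By \eqref{rough} and Proposition \ref{space}, the quantity $\mathcal M$ computed at time $t$ is bounded on $[0,T_*)$. Proposition \ref{local} now implies $T_*=\infty$.

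\subsection{Positivity and convergence of the temperature}
Since $\|\eta-1\|_\infty\le\delta\le\frac12$, we have $\Theta/2\le\theta\le3\Theta/2$ for all times.

For fixed $\e$, the function $\|\nabla\vt\|^2$ and its derivative are integrable on $(0,\infty)$. Hence $\|\nabla\vt(t)\|\to0$. As $\vt$ is bounded in $H^2$, the oscillation of $\theta(t)$ over $\Omega$ tends to zero. By Proposition \ref{laws}, the bounded function $\io\log\theta$ is nondecreasing and so has a limit. Therefore $\theta(t)$ converges uniformly to a constant.

\section{Uniqueness of solutions}\label{sec5}
\begin{tw}
Two regular solutions of \eqref{eq} with the same data coincide.
\end{tw}
\begin{proof}
Suppose that they agree up to a time $t_0\ge0$, and take $t_0$ as the initial time. The equations determine $U^1,U^2,U^3$ from $U^0$. By \eqref{contr}, for small $T$ the source $\vt w$ of each solution belongs to $\mathcal Y_T$. Both sources are fixed points of the contraction in Proposition \ref{local}. Thus the solutions agree beyond $t_0$, and the claim follows by continuity.
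\end{proof}

\section{Generic domains}\label{sec6}
It remains to prove the result used in Proposition \ref{adm}. Generic non-resonance of the eigenvalues is known for the Dirichlet Laplacian \cite{PS} and for the Stokes operator \cite{CKL}. We need it for the square roots of the Neumann eigenvalues. As in \cite{Hen,CKL}, we differentiate twice with respect to the domain.

\begin{tw}\label{generic}
For a generic smooth bounded domain in $\R^3$ we have $\omega_i+\omega_j\ne\omega_k$ for all $i,j,k\ge1$.
\end{tw}
\begin{proof}
The eigenvalues depend continuously on the embedding $h$, so for each triple the required inequality defines an open set. We must show that this set is dense. Suppose instead that $\omega_i+\omega_j=\omega_k$ on a nonempty open set $\mathcal U$ of embeddings. Multiplicities are upper semicontinuous. Shrinking $\mathcal U$, we may therefore assume that these three eigenvalues have constant multiplicity.

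\emph{Shape derivatives.} Let $\Omega=h(\Omega_0)$ with $h\in\mathcal U$, let $\Gamma=\partial\Omega$ and let $V\in C^\infty(\Gamma)$. Extend $V\nu$ to a smooth vector field $Y$ and put $\Omega_s=(\mathrm{id}+sY)\Omega$. Let $\lambda=\omega^2$ be one of the three eigenvalues. It does not split, so every normalized eigenfunction $e$ extends to a smooth family of normalized eigenfunctions on $\Omega_s$. The Hadamard formulas \cite[Chapter 5]{HP} read
\[
\lambda'=\int_\Gamma V(|\nabla e|^2-\lambda e^2),\qquad(\Delta+\lambda)e'=-\lambda'e,\qquad\partial_\nu e'=\dv_\Gamma(V\nabla_\Gamma e)+\lambda Ve.
\]
The normalization gives $\langle e',e\rangle=-\frac12\int_\Gamma Ve^2$. Rotating the family inside the eigenspace, we make the other components of $e'$ in that eigenspace vanish. Then
\begin{equation}\label{ND}
e'|_\Gamma=\mathcal N\big(\dv_\Gamma(V\nabla_\Gamma e)+\lambda Ve\big)+\mathcal SV.
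\end{equation}
Here $\mathcal S$ is a smoothing operator of finite rank, and $\mathcal N$ is the Neumann-to-Dirichlet operator of $\Delta+\lambda$, defined modulo the eigenspace. It is a pseudodifferential operator with principal symbol $|\xi|^{-1}$, see \cite[Chapter 7]{Tay}.

\emph{Two variations.} Let $\sum^\pm$ denote the sum over $m=i,j,k$ with the signs $+,+,-$. We differentiate $\sum^\pm\omega_m=0$. Since $V$ is arbitrary,
\begin{equation}\label{first}
{\sum}^\pm\omega_m^{-1}\big(|\nabla e_m|^2-\omega_m^2e_m^2\big)=0\quad\text{on }\Gamma.
\end{equation}
This holds for every domain given by $\mathcal U$ and every choice of normalized eigenfunctions, so it can be differentiated once more. We obtain
\[
2{\sum}^\pm\omega_m^{-1}\nabla_\Gamma e_m\cdot\nabla_\Gamma e_m'+\mathcal BV=0\qquad\text{for all }V,
\]
where $\mathcal B$ has order at most $0$. By \eqref{ND}, the left-hand side is a pseudodifferential operator of order at most $1$ applied to $V$. Its symbol of order $1$ is
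\[
-2|\xi|^{-1}{\sum}^\pm\omega_m^{-1}(\xi\cdot\nabla_\Gamma e_m)^2,
\]
and it must vanish. Summing over an orthonormal pair of tangent vectors $\xi$ and using \eqref{first}, we find for $f_m=\omega_m^{1/2}e_m|_\Gamma$ that
\[
\frac{|\nabla_\Gamma f_k|^2}{\omega_k^2}=\frac{|\nabla_\Gamma f_i|^2}{\omega_i^2}+\frac{|\nabla_\Gamma f_j|^2}{\omega_j^2},\qquad f_k^2=f_i^2+f_j^2.
\]
At points where $f_k\ne0$, these two identities imply
\[
|\nabla_\Gamma f_k|^2\le|\nabla_\Gamma f_i|^2+|\nabla_\Gamma f_j|^2\le\frac{\max(\omega_i,\omega_j)^2}{\omega_k^2}|\nabla_\Gamma f_k|^2.
\]
As $\omega_k>\max(\omega_i,\omega_j)$, we get $\nabla_\Gamma f_k=0$ there. Hence $e_k$ is locally constant on $\Gamma$.

\emph{The contradiction.} The last conclusion holds for all the domains $\Omega_s$ with small $s$. Since $\partial_\nu e_k=0$, it follows that $e_k'|_\Gamma$ is locally constant for every $V$. By \eqref{ND}, the operator $V\mapsto\mathcal N(Ve_k)$ then has finite rank. Its principal symbol is $e_k/|\xi|$, so $e_k=0$ on $\Gamma$. The extension of $e_k$ by zero is now a nontrivial compactly supported eigenfunction of the Laplacian in $\R^3$, which is impossible.
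\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{second}.

\section{Conclusions}
In the domains of Theorem \ref{main}, data of a given size produce no singularity once the body is hot enough. The nonlinearity stays of order one, but only its resonant part acts on average. That part obeys an inequality of two-dimensional strength, which the entropy production controls.

Two questions are left open. The first is whether every smooth bounded domain in $\R^3$ is admissible. We do not know this even for the ball. A positive answer would remove the word ``generic'' from Theorem \ref{main} with no other change in the proof. The second is whether the condition $\Theta\ge\Theta_*$ can be dropped in three dimensions. Without a fast time scale there is nothing to average, so a different idea would be needed.

\end{document}
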